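\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\half}{\tfrac12}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
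\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\RiHom}{\mathrm{R}\underline{\mathrm{Hom}}}
\newcommand{\iExt}{\underline{\mathrm{Ext}}}

\title{Quadratically enriched residual intersections with arbitrary excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and Wickelgren expressed the Witt-valued Euler class of a section with one-dimensional zero locus by a form on a residual intersection. We prove a residual intersection formula in Grothendieck--Witt theory for excess loci of every dimension and with arbitrary singularities. Under a halved version of the depth hypothesis of Eisenbud--Ulrich, the excess locus contributes an explicit hyperbolic class when the excess is odd, and a class determined by the first-order part of the section when it is even. Cones over the Veronese surface show that the depth bound cannot be lowered by one half.
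\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Excess and residual contributions to Euler classes}
Suppose that a section $\sigma$ of a vector bundle $V$ of rank $s$ vanishes on a subscheme $Z_0$ of codimension less than $s$. Classical intersection theory splits the localized top Chern class into a contribution of $Z_0$ and a residual class \cite[\S9.2]{Fulton}. Quadratically enriched enumerative geometry replaces the top Chern class by the Euler class $e(V,\sigma)$, the class of the Koszul complex with its self-duality. The degree of this class is the $\mathbb A^1$-Euler number \cite{BWEuler}. We look for a similar splitting of $e(V,\sigma)$, in the following situation.

\begin{setting}\label{setting}
$X$ is a separated noetherian Gorenstein scheme of finite dimension, $V$ is a vector bundle of rank $s$ on $X$, and $\sigma$ is a section with zero scheme $Z=Z(J)$. We are given a closed subscheme $Z_0=Z(I)$ of $Z$ such that the residual scheme
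\[ i\colon Y=Z(J:I)\hookrightarrow X \]
has codimension at least $s$. Equivalently, $I_x=J_x$ whenever $\codim x<s$. We put
\[ \cL=\det V^*[s],\qquad M_p=I^p/JI^{p-1}\quad(p\ge1). \]
Each $M_p$ is an $\cO_Y$-module. If $Z_0$ has pure codimension $g\le s$, we call $t=s-g$ the \emph{excess} and put $m=\lfloor t/2\rfloor+1$.
\end{setting}

When $Z$ is regularly embedded, $e(V,\sigma)$ is given by the excess intersection formula \cite{Fasel,DJK}. The closest earlier result without an excess bundle is the theorem of Bachmann and Wickelgren \cite[Theorem 5.7]{BW}, which builds on duality results of van Straten--Warmt \cite{vSW} and Eisenbud--Ulrich \cite{EU}. They take $X$ regular of dimension $s$ with $2$ invertible, and $Z_0$ a curve satisfying the strong hypothesis of \cite{EU}, so that $t=1$. They prove that the \emph{Witt} class of $e(V,\sigma)$ is the pushforward of the multiplication form $M_1\otimes M_1\to M_2\simeq i^!\cL$. They also observe that this equality fails in the Grothendieck--Witt group \cite[Example 5.9]{BW}. In \cite[\S1.7]{BW} they leave open the case $t>1$, the difficulty being to identify the contribution of $I$, and they suggest looking for a version based on the symmetric powers of \cite{CNT}. We treat all of these problems.

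\subsection{Organization}
The next three subsections state our results, which are proved in \S\S\ref{sec:odd}--\ref{sec:examples}. The surgery arguments that they share are in \S\ref{sec:surgery}, and the commutative algebra is in \S\ref{sec:koszul}.

\subsection{Odd excess (\S\ref{sec:odd})}
Let $Z_0$ have pure codimension $g\le s$, and for $x\in Z_0$ put $d_x=\dim\cO_{Z_0,x}$. The ideal $I$ satisfies $G_s$ if $I_x$ can be generated by $\codim x$ elements at every $x\in Z_0$ with $\codim x<s$. The strong hypothesis of \cite{Ulrich,EU} consists of $G_s$ and the inequalities
\[ \depth(\cO_X/I^j)_x\ge d_x-j+1\qquad(1\le j\le t+1). \]
We need about half as many powers and, when $\dim X=s$, only $d_x/2$ in place of $d_x$.

\begin{definition}\label{def:half}
Put $\delta_x=\max\{d_x/2,\ d_x-t/2\}$. The ideal $I$ satisfies the \emph{half-depth hypothesis} if it has pure codimension $g\le s$, satisfies $G_s$, and
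\begin{equation}\label{eq:half}
\depth(\cO_X/I^j)_x\ge\delta_x-j+1\qquad(x\in Z_0,\ 1\le j\le m).
\end{equation}
\end{definition}

If $\dim X=s$, then $\delta_x=d_x/2$. The strong hypothesis along $Z_0$ implies the half-depth hypothesis. For $t\ge2$ the latter does not force $Z_0$ to be Cohen--Macaulay (Example \ref{ex:planes}).

\begin{theorem}\label{thm:odd}
In Setting \ref{setting}, suppose that $I$ satisfies the half-depth hypothesis and that $t=2m-1$ is odd. There is a canonical trace $\tr\colon M_{t+1}\to i^!\cL$, the form
\[ c\colon M_m\otimes M_m\xrightarrow{\ \mathrm{mult}\ }M_{t+1}\xrightarrow{\ \tr\ }i^!\cL \]
is non-degenerate, and in $\GW^V_Z(X)$ we have
\[ e(V,\sigma)=i_*(c)+\hyp\Big(\sum_{n=0}^{m-1}(-1)^n\big[\Lambda^nV^*\otimes\cO_X/I^{m-n}\big]\Big). \]
In particular $e(V,\sigma)=i_*(c)$ in the Witt group $\W^V_Z(X)$.
\end{theorem}

Here $\hyp$ is the hyperbolic map, and $s$ need not equal $\dim X$. Under the strong hypothesis $\tr$ is the trace of \cite[Theorem 4.26]{BW}, and the perfectness of the pairing is due to Eisenbud and Ulrich \cite[Theorem 2.2]{EU}. Theorem \ref{thm:sym} is a variant with $\Sym^m(I/J)$ in place of $M_m$. It does not require $G_s$, and it applies to strongly Cohen--Macaulay ideals.

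\subsection{Arbitrary excess loci (\S\ref{sec:general})}
In the enumerative case $s=\dim X$ there is a formula with no hypothesis on $I$ at all.

\begin{theorem}\label{thm:general}
In Setting \ref{setting}, suppose that $\dim X=s$. There is an integer $p_0\ge1$, depending only on $X$ and $I$, such that the following hold for all $p\ge p_0$.
\begin{enumerate}
\item There are a canonical trace $\tr\colon M_{2p}\to i^!\cL$ and a canonical class $\epsilon_p(\sigma)\in\GW^V_{Z_0}(X)$ such that
\[ e(V,\sigma)=i_*(c_p)+\epsilon_p(\sigma)\in\GW^V_Z(X), \]
where $c_p$ is the quotient of the form $(a,b)\mapsto\tr(ab)$ on $M_p$ by its radical.
\item The class $\epsilon_p(\sigma)$ depends only on $\sigma$ modulo $I^{2p}$.
\item If $I$ satisfies the half-depth hypothesis, one may take $p_0=m$. Moreover $\epsilon_m(\sigma)$ then depends only on $\sigma$ modulo $I^2$, that is, on the map $V^*|_{Z_0}\to I/I^2$.
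\end{enumerate}
\end{theorem}

For odd $t$, the class in (3) is the hyperbolic term of Theorem \ref{thm:odd}. For $t=2n$ it is, up to a hyperbolic term, the non-degenerate quotient of a form on the dual of the complex
\begin{equation}\label{eq:G}
G=\big[\Lambda^nV^*\otimes\cO_X/I\to\Lambda^{n-1}V^*\otimes I/I^2\to\dots\to I^n/I^{n+1}\big].
\end{equation}
Where $Z=Z_0$ is regularly embedded with excess bundle $\mathcal E$, one has $G\simeq\Lambda^n\mathcal E^*[n]$. So $G$ takes the place of the excess bundle.

Taking degrees in the two theorems gives invariance of number for residual counts.

\begin{corollary}\label{cor:numbers}
Let $X$ be smooth and proper of dimension $s$ over a field $k$ of characteristic not $2$, with a relative orientation $\omega_X\otimes\det V\cong\mathcal N^{\otimes2}$, and let $n(V)\in\GW(k)$ be the Euler number. Suppose that $I$ satisfies the half-depth hypothesis. If $t$ is even, then $\deg i_*(c_m)\in\GW(k)$ depends only on $\sigma$ modulo $I^2$. If $t$ is odd, it is independent of $\sigma$ and equals
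\[ n(V)-\sum_{n=0}^{m-1}(-1)^n\chi\big(\mathcal N\otimes\Lambda^nV^*\otimes\cO_X/I^{m-n}\big)\,(\lra1+\lra{-1}). \]
\end{corollary}

For $t=2$ the count does vary with $\sigma$ modulo $I^2$, by \cite[Corollary 2.8]{BW}.

\subsection{Sharpness (\S\ref{sec:examples})}
It is suggested in \cite[\S1.7]{BW} that a curve may contribute a hyperbolic class because its dimension is odd. Parity alone is not enough.

\begin{theorem}\label{thm:sharp}
For every odd $t\ge3$ there is an instance of Setting \ref{setting} of excess $t$, with $X=\PP^{t+3}$ and $s=t+3$, in which the Witt class of $e(V,\sigma)$ is not the pushforward of any class on $Y$. In this instance $Z_0$ is integral and Cohen--Macaulay, $I$ satisfies $G_s$, and \eqref{eq:half} holds for all pairs $(x,j)$ except one, where it fails by $\half$.
\end{theorem}

We also show that the exponent $2p$ in Theorem \ref{thm:general}(2) cannot be lowered, and that for even $t$ and $s<\dim X$ there may be no splitting of $e(V,\sigma)$ at all.

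\subsection{Remaining questions}
We give no effective bound on $p_0$ for a general ideal. Theorem \ref{thm:sharp} rules out a uniform relaxation of \eqref{eq:half}, but we do not know whether each single inequality is needed. It would also be interesting to express $\epsilon_p$ through enriched Segre classes.

\subsection{Notation, conventions, and background}\label{subsec:notation}
We work in the bounded coherent derived $\infty$-category of $X$, with homological indexing. Homology sheaves are denoted $\pi_n$, ordinary truncations $\tau_{\ge n}$, and the cofiber of a map $A\to B$ by $B/A$. We put $\D=\RiHom(-,\cL)$.

A \emph{form} on $A$ is a point of $\Map(A\otimes A,\cL)^{hC_2}$. It is \emph{non-degenerate}, and $A$ is a \emph{Poincar\'e object}, if the underlying map $A\to\D A$ is an equivalence. We write $\GW^V_Z(X)$ and $\W^V_Z(X)$ for the Grothendieck--Witt and Witt groups of Poincar\'e objects supported on $Z$; see \cite{Nine} and \cite[\S5.3]{BW}. We do not need $2$ to be invertible. When it is not, our results concern these homotopy symmetric forms and not their genuine variant.

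The Koszul complex $K=\Kos(V,\sigma)$ is a Poincar\'e object via multiplication followed by the projection $\alpha\colon K\to\cL$ to the top term. Its class is $e(V,\sigma)$.

We recall algebraic surgery from the same references. For a Poincar\'e object $P$ and a map $T\to P$, let $T^\perp\simeq\D(P/T)$ be the fiber of $P\simeq\D P\to\D T$. A null homotopy of the restricted form on $T$ lifts $T\to P$ to $T^\perp$ and makes $P'=T^\perp/T$ a Poincar\'e object. The forms of $P$ and $P'$ agree on $T^\perp$, which is a Lagrangian in $P\oplus(-P')$. Since $[P']+[-P']=\hyp[P']$, it follows that
\begin{equation}\label{eq:surgery}
[P]=[T^\perp/T]+\hyp[T].
\end{equation}
Note also that $\hyp[\D A]=\hyp[A]$.

\section{Surgery and the middle perversity}\label{sec:surgery}
The proof of \cite[Theorem 5.7]{BW} is a surgery on the Koszul complex, controlled by the ordinary $t$-structure. We keep the surgery but control it by the self-dual $t$-structure of Kashiwara \cite[\S4]{Kashiwara}. In this section $\cL$ may be any line bundle placed in degree $s$.

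\subsection{Two families of bounds}
For a complex $A$ and a point $x$, put
\[ \inf A_x=\inf\{n:\pi_nA_x\ne0\},\qquad \depth A_x=\inf\{n:\Ext^n_{\cO_{X,x}}(k(x),A_x)\ne0\},\qquad w_x=\frac{s-\codim x}2. \]
The depth is also the first degree in which the local cohomology $H^n_x(A_x)$ is nonzero. Local duality over the Gorenstein ring $\cO_{X,x}$ gives
\begin{equation}\label{eq:duality}
\inf(\D A)_x=\depth A_x+2w_x.
\end{equation}

\begin{definition}
Let $r\in\half\mathbb Z$. We write $A\succeq r$ if $\inf A_x\ge r+w_x$ for all $x$. We write $A\preceq r$ if $\depth A_x\ge-r-w_x$ for all $x$.
\end{definition}

By \eqref{eq:duality}, $A\preceq r$ if and only if $\D A\succeq-r$. Both conditions are stable under extensions. The condition $\succeq r$ is stable under cofibers, and $\preceq r$ under fibers. A coherent sheaf supported in codimension $\ge s$ is $\succeq0$.

\begin{lemma}\label{lem:orth}
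If $A\succeq r$ and $B\preceq r'$, then $\iExt^n(A,B)=0$ for $n<r-r'$. Hence $\Map(A,B)$ is contractible if $r>r'$. If $r=r'$, it is discrete, and two maps which agree locally are equal.
\end{lemma}
\begin{proof}
Put $H=\RiHom(A,B)$ and assume $H\ne0$. Let $n$ be the least degree of a nonzero cohomology sheaf of $H$, and let $x$ be an associated point of that sheaf. Then $\Ext^n(k(x),H_x)\ne0$. But
\[ \RHom(k(x),H_x)\simeq\RHom\big(A_x,\RHom(k(x),B_x)\big) \]
lies in cohomological degrees at least $\inf A_x+\depth B_x\ge r-r'$.
\end{proof}

In particular, an object which is both $\succeq r$ and $\preceq r'$ with $r>r'$ is zero.

\begin{lemma}\label{lem:forms}
\begin{enumerate}
\item If $A\succeq0$, the space of forms on $A$ is the set of symmetric elements of $\Hom(A,\D A)$. If $A\succeq\half$, it is contractible.
\item Let $N\to A\to B$ be a cofiber sequence of objects $\succeq0$. Then the pullback $\Hom(B,\D B)\to\Hom(A,\D A)$ is injective. It is bijective if $N\succeq\half$.
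\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from Lemma \ref{lem:orth}. For (2), factor the pullback through $\Hom(A,\D B)$. The groups $\Ext^n(N,\D B)$ and $\Ext^n(A,\D N)$ vanish for $n<0$, and also for $n=0$ if $N\succeq\half$.
\end{proof}

\subsection{Admissible complexes}\label{subsec:admissible}
\begin{definition}
A complex $F$ is \emph{admissible} if it is connective and $\inf F_x>w_x$ whenever $\codim x<s$.
\end{definition}

If $F$ is admissible, then $\pi_0F$ is supported in codimension $\ge s$ and $\tau_{\ge1}F\succeq\half$. By Lemma \ref{lem:forms}, every form on $F$ is pulled back from a unique form on $\pi_0F$. Thus a map from $F$ to a Poincar\'e object gives an \emph{induced form} on $\pi_0F$.

A coherent sheaf $M$ supported in codimension $\ge s$ has $\iExt^n(M,\cO_X)=0$ for $n<s$. Therefore
\begin{equation}\label{eq:grade}
C\text{ connective and supported in codimension}\ge s\quad\Longrightarrow\quad\pi_n\D C=0\text{ for }n>0.
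\end{equation}
For example, if $M$ is a coherent $\cO_Y$-module, then a map from $M$ to $\D M\simeq i_*\RiHom_Y(M,i^!\cL)$ is just a map of sheaves to $\pi_0\D M$. So $i_*$ identifies $i^!\cL$-valued forms on $M$ with $\cL$-valued ones, respecting non-degeneracy. We use this without further comment.

\begin{proposition}\label{prop:criterion}
Let $F\to P\to Q$ be a cofiber sequence of complexes supported on $Z$, with $P$ a Poincar\'e object and $F$ admissible. Suppose that
\[ \inf(\D Q)_x\ge\half+\max\{w_x,0\}\quad\text{for all }x. \]
Then the induced form on $\pi_0F$ is non-degenerate, and $[P]=[\pi_0F]+\hyp[Q]$.
\end{proposition}
\begin{proof}
Put $T=\D Q$. Since $T\succeq\half$, Lemma \ref{lem:forms}(1) allows surgery on $T\to\D P\simeq P$. We have $T^\perp=F$, so the result is $C=F/T$. Since $\pi_nT=0$ for $n\le0$, the complex $C$ is connective and $\pi_0C=\pi_0F$.

Localize at a point of codimension $<s$. There $F$ and $T$ are $\succeq\half$, so $C\succeq\half$ and $C\simeq\D C\preceq-\half$. Hence $C$ vanishes there. Now \eqref{eq:grade} and $C\simeq\D C$ show that $C\simeq\pi_0F$. The form on $C$ agrees on $F$ with that of $P$, so it is the induced form. Conclude by \eqref{eq:surgery}.
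\end{proof}

\section{Complements on modified Koszul complexes}\label{sec:koszul}

\subsection{The filtration and its traces}
For $p\in\mathbb Z$ define
\[ F^p\subset K,\quad F^p_n=I^{p-n}\Lambda^nV^*,\qquad Q^p=K/F^p, \]
where $I^j=\cO_X$ for $j\le0$. The $F^p$ are the modified Koszul complexes of \cite[Definition 4.4]{BW}. They satisfy $F^pF^q\subset F^{p+q}$, and $\pi_0F^p=M_p$ for $p\ge1$. The complex $Q^p$ has the terms $\Lambda^nV^*\otimes\cO_X/I^{p-n}$ in degrees $0\le n<p$. Filtering it by these terms shows that, for any number $\delta$,
\begin{equation}\label{eq:depthQ}
\depth(\cO_X/I^j)_x\ge\delta-j+1\text{ for }1\le j\le p\quad\Longrightarrow\quad\depth Q^p_x\ge\delta-p+1.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $p\ge1$. Suppose that $F^p$ is admissible and that $F^{2p}$ is exact in codimension $<s$. Then $\alpha|_{F^{2p}}$ factors uniquely through a map $\tr\colon M_{2p}\to\cL$. The form on $M_p$ induced by $F^p\to K$ is multiplication followed by $\tr$.
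\end{lemma}
\begin{proof}
By \eqref{eq:grade} the space of maps $\tau_{\ge1}F^{2p}\to\cL$ is contractible, which gives the first claim. The restriction of the Koszul form to $F^p$ is
\[ F^p\otimes F^p\to F^{2p}\to M_{2p}\xrightarrow{\tr}\cL, \]
and this is the pullback of $M_p\otimes M_p\to M_{2p}\to\cL$.
\end{proof}

\begin{lemma}\label{lem:large}
There is $p_0\ge1$, depending only on $X$, $I$ and $s$, such that $F^p$ is exact in codimension $<s$ for all $p\ge p_0$.
\end{lemma}
\begin{proof}
The following argument is standard. Cover $X\setminus Y$ by finitely many affine opens on which $V$ is trivial. On each of them $I=J$. For $p\ge s$, the complex $F^p$ is the degree $p$ part of the Koszul complex of the Rees algebra $\bigoplus I^j$ on generators of its irrelevant ideal. The homology of that Koszul complex is finitely generated and killed by the irrelevant ideal, so it vanishes in large degrees.

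If $\codim x<s$, the isomorphism class of $F^p_x$ does not depend on $(V,\sigma)$, because any two surjections $\cO_{X,x}^s\to I_x$ differ by an automorphism of the source.
\end{proof}

\subsection{Exactness under the half-depth hypothesis}
We now make Lemma \ref{lem:large} effective. Under the standard hypothesis of \cite{EU}, the complex $F^{t+1}$ is a resolution by \cite[Lemma 4.8]{BW}. That proof rests on the Artin--Nagata properties of \cite{Ulrich}, which are not available here. We use the self-duality of $K$ instead, together with the following estimate.

\begin{lemma}\label{lem:step}
Let $X=\Spec R$ be local and $p\ge1$. If $\depth Q^{p'}\ge0$ for all $p'<p$, then $\depth Q^p\ge-1$.
\end{lemma}
\begin{proof}
Write $\sigma=(a_1,\dots,a_s)$ and $S=R[T_1,\dots,T_s]=\bigoplus S^l$. The Koszul complex of the elements $a_k+T_k$ over $S$ has differential $\partial+\kappa$, where $\partial$ comes from the $a_k$ and $\kappa$ from the $T_k$. It has a quotient complex $B$ with
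\[ B_n=\bigoplus_{l\ge0}\Lambda^nR^s\otimes S^l\otimes R/I^{p-n-l}. \]
Filter $B$ by $n+l$, which $\kappa$ preserves and $\partial$ lowers. The graded piece with $n+l=k$ is the degree $k$ strand of the Koszul complex of $T_1,\dots,T_s$, tensored with $R/I^{p-k}$. For $k>0$ this strand is split exact. So $B\simeq R/I^p$, and $\depth B\ge0$.

The subcomplex $B'\subset B$ of terms with $l\ge1$ is an iterated extension of the complexes $Q^{p-l}\otimes S^l$, so $\depth B'\ge0$. Since $Q^p=B/B'$, the claim follows.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $R$ be a Gorenstein local ring, let $I=J=(a_1,\dots,a_s)$ be a proper ideal of pure codimension $g$, and put $d=\dim R/I$. Suppose that for every prime $y\supset I$, the ideal $I_y$ can be generated by $\codim y$ elements and
\[ \depth(R/I^j)_y\ge d_y/2-j+1\quad\text{for all }j\ge1. \]
Then $\inf F^p\ge p-d/2$ for all $p$, and $F^p$ is exact for all $p>s-g$.
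\end{proposition}
\begin{proof}
After a change of basis, any generating sequence of $I$ is a minimal one followed by zeros. Appending a zero replaces $F^p$ by $F^p\oplus F^{p-1}[1]$ and $s$ by $s+1$. So the assertions are independent of the generating sequence, and we may assume that $s=\dim R$. Then $t=s-g=d$ and $w_y=(t-d_y)/2$ for $y\supset I$. At the other primes all complexes below are exact.

By induction on $d$, we have $F^p\succeq p-t/2$ on the punctured spectrum, for all $p$. By \eqref{eq:depthQ}, we have $Q^p\preceq p-1-t/2$ on the whole spectrum. Fix $p$ and put $q=t+1-p$. Then
\[ \D Q^q\succeq p-t/2. \]
By Lemma \ref{lem:orth}, the map $\D Q^q\to\D K\simeq K$ lifts to $F^p$. Let $C^p$ be the cofiber of the lift. Since $K/\D Q^q\simeq\D F^q$, we obtain cofiber sequences
\begin{equation}\label{eq:two}
\D Q^q\to F^p\to C^p,\qquad C^p\to\D F^q\to Q^p.
\end{equation}
On the punctured spectrum, the first gives $C^p\succeq p-t/2$ and the second gives $C^p\preceq p-1-t/2$. So $C^p$ vanishes there, and its homology has finite length.

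From now on $\inf$ and $\depth$ refer to the closed point, where $w=0$. For $p\le t/2$ we have $\depth Q^p\ge0$ by \eqref{eq:depthQ}. We prove by induction on $p>t/2$ that $C^p=0$ and $\depth Q^p\ge0$.

Lemma \ref{lem:step} gives $\depth Q^p\ge-1$, and \eqref{eq:duality} gives $\depth\D F^q=\inf F^q\ge0$. By the second sequence in \eqref{eq:two}, $\depth C^p\ge0$. As the homology of $C^p$ has finite length, this means $\pi_nC^p=0$ for $n>0$. On the other hand, $\inf\D Q^q\ge p-t/2>0$, and $\pi_0F^p=I^p/JI^{p-1}=0$ because $p\ge1$ and $I=J$. By the first sequence, $\pi_nC^p=0$ for $n\le0$. Hence $C^p=0$. Then $Q^p\simeq\D F^q$ has depth $\ge0$, which completes the induction.

For $p>t/2$ we have shown that $F^p\simeq\D Q^q$. This gives $\inf F^p\ge p-t/2$, an inequality which is trivial for $p\le t/2$. If $p>t$, then $q\le0$ and $Q^q=0$, so $F^p$ is exact.
\end{proof}

\begin{corollary}\label{cor:exact}
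In Setting \ref{setting}, suppose that $I$ satisfies the half-depth hypothesis, and let $\codim x<s$. Then $\inf F^p_x\ge p-t/2+w_x$ for all $p$, and $F^p_x$ is exact for $p>t$. In particular Lemma \ref{lem:trace} applies to every $p\ge m$.
\end{corollary}
\begin{proof}
We have $I_x=J_x$. If $x\notin Z_0$, then $F^p_x=K_x$ is exact. Otherwise apply Proposition \ref{prop:exact} to $\cO_{X,x}$, noting that $w_x=(t-d_x)/2$. Its depth assumption holds for $j\le m$ by \eqref{eq:half}. It is vacuous for $j>m$, since $d_y<t<2m$.
\end{proof}

\section{Odd excess}\label{sec:odd}
Throughout this section $t=2m-1$. For $x\in Z_0$ we have $2w_x=t-d_x$, so $\delta_x+2w_x=t/2+\max\{w_x,0\}$. By \eqref{eq:duality}, any complex $Q$ therefore satisfies
\begin{equation}\label{eq:oddbound}
\depth Q_x\ge\delta_x-m+1\quad\Longrightarrow\quad\inf(\D Q)_x\ge\half+\max\{w_x,0\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:odd}}
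By Corollary \ref{cor:exact} and Lemma \ref{lem:trace}, the complex $F^m$ is admissible, the trace is defined on $M_{2m}=M_{t+1}$, and the induced form on $M_m$ is $i_*(c)$. The complex $Q^m$ is supported on $Z_0$, and \eqref{eq:half} and \eqref{eq:depthQ} give $\depth Q^m_x\ge\delta_x-m+1$. By \eqref{eq:oddbound}, Proposition \ref{prop:criterion} applies to $F^m\to K\to Q^m$. Thus $c$ is non-degenerate and
\[ e(V,\sigma)=i_*(c)+\hyp[Q^m]. \]
The class of $Q^m$ is the alternating sum of its terms, which gives the stated formula. \qed

\begin{remark}
For $t=1$ the complex $F^1$ is admissible without $G_s$, because $w_x\le\half$ on $Z_0$ and $\pi_0F^1=I/J$. In that case $G_s$ serves only to define the trace, so it is needed only near $Y$. This is where it is assumed in \cite[Theorem 5.7]{BW}. For $t\ge3$ conditions near $Y$ cannot suffice, since $Y$ is disjoint from $Z_0$ in the example of \S\ref{subsec:veronese}.
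\end{remark}

\subsection{Symmetric powers}
For strongly Cohen--Macaulay ideals, Chardin, Na\'eliton and Tran prove a duality between the symmetric powers of $I/J$ without assuming $G_s$ \cite[Theorem 6.7]{CNT}. The middle symmetric power also computes the Euler class. The filtration in the proof is a form of the approximation complexes of \cite{HSV,Hassanzadeh,CNT}.

\begin{theorem}\label{thm:sym}
In Setting \ref{setting}, let $Z_0$ have pure codimension $g$ and odd excess $t=2m-1$. Let $U$ be a vector bundle and $f\colon V^*\oplus U\to I$ a surjection extending $\sigma^*$. Suppose that
\[ \depth(\pi_n\Kos(f))_x\ge\delta_x\qquad(x\in Z_0,\ n<m), \]
as is the case if $I$ is strongly Cohen--Macaulay. Then there is a trace $\Sym^{t+1}(I/J)\to i^!\cL$ for which multiplication defines a non-degenerate form $c$ on $\Sym^m(I/J)$, and $e(V,\sigma)=i_*(c)$ in $\W^V_Z(X)$.
\end{theorem}
\begin{proof}
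Put $S=\Sym U$, and let $\pr\colon V^*\oplus U\to U=S^1$ be the projection. Let $\widetilde K$ be the Koszul complex of $f+\pr$ over $S$. Its differential is $\partial+\kappa$, with $\partial$ coming from $f$ and $\kappa$ from $\pr$. For a local basis $T_1,\dots,T_N$ of $S^1$ put $f_k=f(T_k)$. The elements $f_k+T_k$ form a regular sequence in $S$ with quotient $\cO_X$. So killing the exterior generators from $U$ and sending $T_k$ to $-f_k$ defines a quasi-isomorphism of differential graded algebras $\widetilde K\to K$.

Regard $\tau_{\ge n}\Kos(f)$ as the subcomplex ending with the cycles in degree $n$, and put
\[ \widetilde F^p=\bigoplus_{l\ge0}\tau_{\ge p-l}\Kos(f)\otimes S^l\subset\widetilde K. \]
These are subcomplexes because $\kappa$ anticommutes with $\partial$, and $\widetilde F^p\widetilde F^q\subset\widetilde F^{p+q}$. We need three further properties.

First, $\widetilde K/\widetilde F^p$ is an iterated extension of the complexes $\pi_n\Kos(f)\otimes S^l[n]$ with $n+l<p$. So it is coherent and supported on $Z_0$, and for $p=m$ it has depth at least $\delta_x-m+1$ at $x$.

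Second, suppose that $I_x=J_x$. The complex $\widetilde F^p$ depends only on $f$ and $\pr$, and at $x$ we may choose a complement to $V^*$ on which $f$ vanishes. Then
\[ \widetilde F^p_x\cong\bigoplus_{r\ge0}\tau_{\ge p-r}K_x\otimes\Big(\bigoplus_{n+l=r}\Lambda^nU\otimes S^l,\ \kappa\Big)\simeq\tau_{\ge p}K_x, \]
since the second factor is split exact for $r>0$. We have $w_x<m$ on $Z_0$, and $\pi_nK_x=0$ for $n>t$. Hence $\widetilde F^m$ is admissible and $\widetilde F^{2m}$ is exact in codimension $<s$.

Third, for $p\ge1$ the sheaf $\pi_0\widetilde F^p$ is the quotient of $S^{\ge p}$ by the sum of $\pr(\ker f)S^{p-1}$, $JS^{\ge p}$ and the $(f_k+T_k)S^{\ge p}$. Since $U/\pr(\ker f)=I/J$, the inclusion of $S^p$ induces surjections $\Sym^p(I/J)\to\pi_0\widetilde F^p$ compatible with products. They are isomorphisms, because a left inverse is given locally by
\[ T_{k_1}\cdots T_{k_l}\mapsto(-f_{k_{p+1}})\cdots(-f_{k_l})\cdot\bar f_{k_1}\cdots\bar f_{k_p}. \]
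Here bars denote classes in $I/J$. The formula is independent of the order of the indices since $f_k\bar f_{k'}=f_{k'}\bar f_k$, and it kills the listed relations.

The proof of Lemma \ref{lem:trace} now gives the trace and identifies the induced form on $\pi_0\widetilde F^m$ with $c$. Apply \eqref{eq:oddbound} and Proposition \ref{prop:criterion} to $\widetilde F^m\to K$.
\end{proof}

\section{Arbitrary excess loci}\label{sec:general}
Throughout this section $\dim X=s$. We call a coherent sheaf \emph{punctual} if it is supported in codimension $s$. Punctual sheaves are both $\succeq0$ and $\preceq0$, and $\D$ restricts to an exact duality on them. So the quotient of a form on a punctual sheaf by its radical is non-degenerate.

\subsection{Reductions of degenerate forms}
For every complex $A$ and every $r\in\half\mathbb Z$ there is a map $A_{\succeq r}\to A$ with
\[ A_{\succeq r}\succeq r,\qquad A/A_{\succeq r}\preceq r-\half. \]
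This is the existence of the perverse coherent $t$-structure for a monotone and comonotone perversity \cite[Theorem 3.10]{AB}. It applies to $x\mapsto-\lceil r+w_x\rceil$, which grows by $0$ or $1$ under a specialization of codimension one. By Lemma \ref{lem:orth} these truncations are functorial and commute with restriction to open subsets. Put
\[ h(A)=A_{\succeq0}/A_{\succeq1/2}. \]
This is also the fiber of $A/A_{\succeq1/2}\to A/A_{\succeq0}$, so it is both $\succeq0$ and $\preceq0$. By Lemma \ref{lem:forms}, the restriction to $A_{\succeq0}$ of a form $\gamma$ on $A$ descends to a unique form $h(\gamma)$ on $h(A)$.

\begin{lemma}\label{lem:middle}
If $P$ is a Poincar\'e object, then so is $h(P)$, and $[P]=[h(P)]+\hyp\big([P_{\succeq0}]-[h(P)]\big)$.
\end{lemma}
\begin{proof}
Perform surgery on $T=P_{\succeq1/2}$. We have $T^\perp\simeq\D(P/T)\succeq0$ and $P/T^\perp\simeq\D T\preceq-\half$. Hence $T^\perp=P_{\succeq0}$, and the claim is \eqref{eq:surgery}.
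\end{proof}

\begin{definition}
A \emph{reduction} of a form $(A,\gamma)$ is a Poincar\'e object $E$ together with a form-preserving map $h(A)\to E$ whose fiber is a punctual sheaf. If a reduction exists, we put
\[ \epsilon(A,\gamma)=[E]+\hyp\big([A_{\succeq0}]-[E]\big). \]
\end{definition}

A reduction is determined by $(h(A),h(\gamma))$. Indeed, let $N$ be the fiber of $h(A)\to E$, and let $\Phi$ be the fiber of $h(\gamma)\colon h(A)\to E\simeq\D E\to\D h(A)$. There is a cofiber sequence $N\to\Phi\to(\D N)[-1]$, so $N=\tau_{\ge0}\Phi$ and $E=h(A)/\tau_{\ge0}\Phi$. The form on $E$ is unique by Lemma \ref{lem:forms}(2). This also shows that if $A$ is supported on $Z_0$, then $\epsilon(A,\gamma)$ is a well-defined element of $\GW^V_{Z_0}(X)$.

The next result is an analogue of the splitting relation of Sch\"urmann and Woolf \cite[\S2.4]{SW}. They work in an abelian category with duality, which our objects do not form, so we give a proof by surgery.

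\begin{proposition}\label{prop:split}
Let $F\to P$ be a map from an admissible complex to a Poincar\'e object, both supported on $Z$. Let $\overline M$ be the quotient of $\pi_0F$ by the radical of the induced form. Let $\gamma$ be the restriction of the form of $P$ to $A=F^\perp$. Then $(A,\gamma)$ has a reduction, and
\[ [P]=[\overline M]+\epsilon(A,\gamma). \]
\end{proposition}
\begin{proof}
The form of $P\oplus(-\overline M)$ vanishes on $F$. Let $E_1$ be the result of surgery on $F\to P\oplus(-\overline M)$. The orthogonal of $F$ in this sum maps to $\overline M$ with fiber $A$. So if $F_0$ is the fiber of $F\to\overline M$, we get a cofiber sequence
\[ F_0\to A\to E_1 \]
in which the second map preserves forms. By \eqref{eq:surgery}, $[P]=[\overline M]+[E_1]+\hyp[F_0]$.

The complex $F_0$ is admissible, hence $\succeq0$. So it lifts to $A_{\succeq0}$, and $A_{\succeq0}/F_0=(E_1)_{\succeq0}$. With $E=h(E_1)$, Lemma \ref{lem:middle} gives
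\[ [P]=[\overline M]+[E]+\hyp\big([A_{\succeq0}]-[E]\big). \]
The map $h(A)\to E$ preserves forms, as one checks after pullback to $A_{\succeq0}$. It remains to show that its fiber is a punctual sheaf.

The map $F_0\to h(A)$ factors through the punctual sheaf $N_0=\pi_0F_0$. For every $B\preceq0$, Lemma \ref{lem:orth} gives
\begin{equation}\label{eq:universal}
\Hom(E,B)=\ker\big(\Hom(h(A),B)\to\Hom(N_0,B)\big).
\end{equation}
At points $x$ of codimension $s$ the complex $h(A)$ has depth $\ge0$. So maps from a punctual sheaf to $h(A)$ are the same as maps to $\bigoplus_xH^0_x(h(A)_x)$. Let $N$ be the image of $N_0$ in this sum. The resulting map $N\to h(A)$ is injective on each $H^0_x$, and therefore $h(A)/N\preceq0$. Since $\Hom(N,B)\to\Hom(N_0,B)$ is injective, $h(A)/N$ has the same universal property \eqref{eq:universal} as $E$. Thus $E\simeq h(A)/N$ under $h(A)$.
\end{proof}

\subsection{Varying the section}
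Let $\sigma'$ be a second section as in Setting \ref{setting}, with the same $V$ and $I$, and let $K'$ be its Koszul complex. Assume in this subsection that $X=\Spec R$, that $V^*$ has a basis $e_1,\dots,e_s$, and that $\sigma'\equiv\sigma$ modulo $I^{2a}$ for some $a\ge1$. Write
\[ \sigma'_k=\sigma_k+\sum_{l=1}^Nu_{kl}v_l,\qquad u_{kl},v_l\in I^a. \]
Let $\widehat K$ be the Koszul complex of $(\sigma_1,\dots,\sigma_s,v_1,\dots,v_N)$, with exterior generators $e_k$ and $\hat e_l$. There are maps of differential graded algebras
\[ \phi\colon K\to\widehat K,\quad e_k\mapsto e_k,\qquad\qquad\phi'\colon K'\to\widehat K,\quad e_k\mapsto e_k+\sum_lu_{kl}\hat e_l. \]
They define maps
\[ \Delta\colon\D\widehat K\to\D K\simeq K\to\widehat K,\qquad\Delta'\colon\D\widehat K\to\D K'\simeq K'\to\widehat K. \]

\begin{lemma}\label{lem:casimir}
We have $\Delta'-\Delta\in I^a\cdot\Hom(\D\widehat K,\widehat K)$.
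\end{lemma}
\begin{proof}
For $e$ of degree one in a Koszul complex, $z(e)=e\otimes1-1\otimes e$ is a cycle in its tensor square. The product $z(e_1)\cdots z(e_s)\in K\otimes K$ is killed by every $b\otimes1-1\otimes b$, and its component in $K_s\otimes K_0$ is $e_1\cdots e_s\otimes1$. So, up to a sign depending only on $s$, it is the tensor which represents the inverse of $K\simeq\D K$.

Up to the same sign, $\Delta$ and $\Delta'$ are therefore represented by the cycles $\prod_kz(e_k)$ and $\prod_k\big(z(e_k)+\sum_lu_{kl}z(\hat e_l)\big)$ in $\widehat K\otimes\widehat K$. Their difference is a linear combination of cycles with coefficients in $I^a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Take $p_0$ from Lemma \ref{lem:large}. Under the half-depth hypothesis take $p_0=m$ instead, using Corollary \ref{cor:exact}. In both cases Lemma \ref{lem:trace} applies to all $p\ge p_0$.

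(1) The orthogonal of $F^p\to K$ is $\D Q^p$, which is supported on $Z_0$. The restricted form $\gamma$ has underlying map
\[ \D Q^p\to\D K\simeq K\to Q^p. \]
Put $\epsilon_p(\sigma)=\epsilon(\D Q^p,\gamma)$. The formula follows from Proposition \ref{prop:split} and Lemma \ref{lem:trace}.

(2) Let $\sigma'\equiv\sigma$ modulo $I^{2p}$. The two sections define the same complex $Q^p$, and so give two forms $\gamma$ and $\gamma'$ on $\D Q^p$. We must show that $h(\gamma)=h(\gamma')$. By Lemma \ref{lem:orth} this is a local question, so we may use Lemma \ref{lem:casimir} with $a=p$.

Since $v_l\in I^p$, there is a map of differential graded algebras $\widehat K\to Q^p$ with $e_k\mapsto e_k$ and $\hat e_l\mapsto0$. Its composites with $\phi$ and $\phi'$ are the projections of $K$ and $K'$. Thus $\gamma$ and $\gamma'$ are the images of $\Delta$ and $\Delta'$ in $\Hom(\D Q^p,Q^p)$. This module is killed by $I^p$, because every term of $Q^p$ is. Hence the two images agree.

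(3) If $t$ is odd, then $\D Q^m\succeq\half$ by \eqref{eq:oddbound}. So $\epsilon_m(\sigma)=\hyp[Q^m]$, which is independent of $\sigma$.

Now let $t=2n$, so that $m=n+1$ and $w_x=n-d_x/2$ on $Z_0$. The complex \eqref{eq:G} is
\[ G=F^n/F^m=\ker(Q^m\to Q^n). \]
By \eqref{eq:depthQ} we have $Q^m\preceq0$ and $Q^n\preceq-1$, so $G\preceq0$. We also have $G\succeq0$. Indeed, this holds in codimension $<s$ by Corollary \ref{cor:exact}, and in codimension $s$ because $G$ is connective. The cofiber sequence $\D Q^n\to\D Q^m\to\D G$ now shows that
\[ (\D Q^m)_{\succeq0}=\D Q^m,\qquad h(\D Q^m)=\D G. \]
The $K$-theory class of $\D Q^m$ is independent of $\sigma$, and $G$ depends only on $\sigma$ modulo $I^2$. So for $\sigma'\equiv\sigma$ modulo $I^2$ it remains to prove that $h(\gamma)=h(\gamma')$ in $\Hom(\D G,G)$. This is again local, and we use Lemma \ref{lem:casimir} with $a=1$.

Define $\widehat Q^p$ and $\widehat G$ from $\widehat K$ and $I$ as we defined $Q^p$ and $G$ from $K$ and $I$. We keep the original $\D$ and $w_x$. The estimate \eqref{eq:depthQ} does not involve the number of generators, so $\widehat Q^m\preceq0$, $\widehat Q^n\preceq-1$ and $\widehat G\preceq0$. As $\phi'\equiv\phi$ modulo $I$, both maps induce the same termwise split inclusion $G\to\widehat G$. In degree $k$, its cokernel is a sum of copies of $I^{n-k}/I^{n-k+1}$, which has depth at least $d_x/2-n+k$ by \eqref{eq:half}. Hence $\widehat G/G\preceq0$.

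Apply Lemma \ref{lem:forms}(2) to $\D(\widehat G/G)\to\D\widehat G\to\D G$ and to $\D\widehat Q^n\to\D\widehat Q^m\to\D\widehat G$. We obtain
\[ \Hom(\D G,G)\hookrightarrow\Hom(\D\widehat G,\widehat G)\xrightarrow{\ \cong\ }\Hom(\D\widehat Q^m,\widehat Q^m). \]
The composite sends $h(\gamma)$ and $h(\gamma')$ to the images of $\Delta$ and $\Delta'$. The middle module is killed by $I$, and therefore so is the last. By Lemma \ref{lem:casimir} the two images agree, and so $h(\gamma)=h(\gamma')$. \qed

\section{Examples}\label{sec:examples}
Let $k$ be a field of characteristic not $2$.

\subsection{Cones over the Veronese surface: proof of Theorem \ref{thm:sharp}}\label{subsec:veronese}
Put $s=t+3$, an even number $\ge6$. As coordinates on $\PP^s_k$ take the six entries of a symmetric $3\times3$ matrix $A=(a_{ij})$ and further variables $z_1,\dots,z_{s-5}$. Let $B=(b_{ij})$ be the adjugate of $A$, and let $I=(b_{ij})$. Then $Z_0$ is the cone over the Veronese surface with vertex $L=\{A=0\}$. It is integral and Cohen--Macaulay of codimension $3$. Take
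\[ V=\cO(2)^5\oplus\cO(3)^{s-5},\qquad\sigma=(b_{12},\ b_{13},\ b_{23},\ b_{11}-b_{33},\ b_{22}-b_{33},\ z_1b_{33},\ \dots,\ z_{s-5}b_{33}). \]

We first compute $Y$. Modulo $J$ the matrix $B$ is the scalar $b_{33}$, so $I/J$ is generated by $b_{33}$. The identity $AB=\det A\cdot\mathrm{Id}$ shows that $b_{33}A$ is scalar modulo $J$. Hence $J:I$ contains $a_{12}$, $a_{13}$, $a_{23}$, $a_{11}-a_{33}$, $a_{22}-a_{33}$ and all the $z_l$. These cut out the reduced point $y=[A=\mathrm{Id},\,z=0]$, which lies in $Z\setminus Z_0$. So $Y=\{y\}$ and $Z=Z_0\sqcup\{y\}$.

Next we check the hypotheses. Away from $L$ the scheme $Z_0$ is smooth, so $I$ is locally generated by three elements and all $\cO_X/I^j$ are Cohen--Macaulay. Since $L$ has codimension $6$ and $I$ has six generators, $G_s$ holds. Let $x\in L$ and put $r=\dim\cO_{L,x}$, so that $d_x=r+3$. On a chart $z_l=1$ the scheme $Z(I^j)$ is a product with the corresponding chart of $L$, whence $\depth(\cO_X/I^j)_x\ge r$. For $j\ge2$ we have $r\ge(r+3)/2-j+1$ unless $(r,j)=(0,2)$, and in that case the right hand side is $\half$. For $j=1$, the inequality \eqref{eq:half} holds because $Z_0$ is Cohen--Macaulay.

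Finally, $\omega_X\otimes\det V=\cO(2s-6)$ is a square. So there is a degree map
\[ \W^V_Z(X)=\W^V_{Z_0}(X)\oplus\W^V_{\{y\}}(X)\to\W(k). \]
The Euler number has even rank $2^53^{s-5}$, and the simple zero $y$ contributes rank one. So the component of $e(V,\sigma)$ in $\W^V_{Z_0}(X)$ has a degree of odd rank, and is nonzero. Thus $e(V,\sigma)$ does not come from $Y$. By Theorem \ref{thm:odd}, the one remaining inequality must indeed fail. \qed

\subsection{Further examples}
\begin{example}\label{ex:planes}
Let $s\ge4$, and let $Z_0\subset\PP^s_k$ be the union of the linear spaces defined by $\mathfrak a=(x_0,x_1)$ and $\mathfrak b=(x_2,x_3)$. Then $I=\mathfrak a\mathfrak b$ satisfies $G_s$, and $I^j=\mathfrak a^j\cap\mathfrak b^j$. At a point of the intersection we have $d_x\ge2$, and the sequence
\[ 0\to\cO/I^j\to\cO/\mathfrak a^j\oplus\cO/\mathfrak b^j\to\cO/(\mathfrak a^j+\mathfrak b^j)\to0 \]
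gives $\depth(\cO/I^j)_x=d_x-1\ge d_x/2$. So $I$ satisfies the half-depth hypothesis, although $Z_0$ is not Cohen--Macaulay.

As a check on Corollary \ref{cor:numbers}, take $s=5$ and $V=\cO(2)^5$, and let $\sigma$ consist of the four generators of $I$ and zero. Then $Y$ is empty, $m=2$ and $\mathcal N=\cO(2)$. We have $\chi(\mathcal N\otimes\cO/I^2)-5\chi(\cO/I)=21-5=16$. This agrees with $n(V)=16(\lra1+\lra{-1})$.
\end{example}

\begin{example}
Take $X=\mathbb A^1_{\mathbb R}$, $V=\cO$, $I=(x)$ and $\sigma=\pm x^{2p-1}$. The trace on $M_{2p}$ factors through the zero map $M_{2p}\to\cO/J$, so $c_p=0$. Hence $\epsilon_p(\sigma)=e(V,\sigma)$, which has signature $\pm1$. So $I^{2p}$ cannot be replaced by $I^{2p-1}$ in Theorem \ref{thm:general}(2).
\end{example}

\begin{example}
Take $X=\mathbb A^2_k$, $V=\cO$, $\sigma=xy$ and $I=(x)$. Then $t=0$ and $Y=\{y=0\}$. At the generic point of $Y$, d\'evissage identifies $e(V,\sigma)$ with $\lra{\pm x}\in\W(k(x))$. This has nonzero residue at the origin, so it does not extend over $Y$. Hence $e(V,\sigma)$ is not a sum of classes supported on $Y$ and on $Z_0$. For even excess, the assumption $\dim X=s$ in Theorem \ref{thm:general} therefore cannot be dropped.
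\end{example}

\end{document}
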